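\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\IR}{\mathbb{R}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\eps}{\varepsilon}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\Ov}{\overline{\Omega}}

\title{Optimal Hardy inequalities for general elliptic operators:\\ a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E>0$ solve $-\mathrm{div}(A\nabla E)=\mu$ in $\Omega$, where $\mu\ge 0$ is a finite nonzero measure. Cowan proved that if $E$ vanishes on $\pOm$, or is infinite on the support of $\mu$, then the constant in
\[
\int_\Omega |\nabla u|_A^2\,dx\ge \frac14\int_\Omega \frac{|\nabla E|_A^2}{E^2}u^2\,dx,\qquad u\in H_0^1(\Omega),
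\]
is optimal and not attained, and that in the first case the sharp term $\frac12\int_\Omega u^2E^{-1}d\mu$ can be added on the right. We give a short proof of the whole theorem. There is no extremal because its truncations would violate the inequality. There is no larger constant because, by the triangle inequality, it would force certain truncated powers of $E$ to stay bounded in $H^1_0(\Omega)$. The proof needs no assumption on the dimension of the support of $\mu$.
\end{abstract}

\section{Introduction}

The two model Hardy inequalities for $u\in H_0^1(\Omega)$, on a smooth bounded domain $\Omega\subset\IR^n$, are
\begin{equation}\label{classical}
\int_\Omega|\nabla u|^2dx\ge\Big(\frac{n-2}{2}\Big)^2\int_\Omega\frac{u^2}{|x|^2}dx,
\qquad
\int_\Omega|\nabla u|^2dx\ge\frac14\int_\Omega\frac{u^2}{\delta^2}dx .
\end{equation}
In the first, $n\ge3$ and $0\in\Omega$. In the second, $\Omega$ is convex and $\delta(x):=\mathrm{dist}(x,\pOm)$ (see \cite{BM}). Both have the weight $|\nabla E|^2/(4E^2)$ for a positive superharmonic function $E$. Inequalities of this form for general operators were obtained by D'Ambrosio \cite{D} and by Adimurthi and Sekar \cite{AS}, among others. Cowan \cite[Theorem 2.1]{C} showed that the constant is optimal and not attained for two large classes of functions $E$. That theorem is our subject.

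The hardest case in \cite{C} is the one where $E$ is infinite on a compact set $K$. There the inequality rests on a density statement for functions vanishing near $K$. Optimality is proved by expanding the Rayleigh quotient of $(E+\eps)^t-(g+\eps)^t$, where $g$ solves an auxiliary Dirichlet problem, and the integrals involved are evaluated by an integration by parts across $K$, to be justified by regularizing the measure. In both classes, an extremal is first identified as a multiple of $\sqrt E$ and then excluded by the divergence of an integral.

Later work approaches such questions through criticality theory, beginning with Devyver, Fraas and Pinchover \cite{DFP}. Devyver and Pinchover \cite{DP}, and recently Das, Keller and Pinchover \cite{DKP}, reduce matters to one variable by the coarea formula and the flux through the level sets of $E$. They then build a null sequence and show that the ground state has infinite weighted norm. On graphs, Hake, Keller and Pogorzelski \cite{HKP} use a Green formula and logarithmic cut-offs for this purpose. These papers have different hypotheses, and they prove the further property that the weight cannot be increased anywhere. For Cowan's theorem much less is needed.

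\subsection{Outline and approach}

We write $\LA(E):=-\mathrm{div}(A\nabla E)$ and $|\xi|_A^2:=A(x)\xi\cdot\xi$. The terminology below is from \cite{C}.

\begin{dfn}
Let $0<E\in L^1_{loc}(\Omega)$, and assume that the distribution $\mu:=\LA(E)$ is a finite measure with $\mu\ge0$ and $\mu\ne0$.\\
1)\quad $E$ is a \emph{boundary weight} if $E\in H_0^1(\Omega)$.\\
2)\quad $E$ is an \emph{interior weight} if $K:=\mathrm{supp}\,\mu$ is a compact subset of $\Omega$, $E\in C^\infty(\Ov\setminus K)$, and $E=\infty$ on $K$.
\end{dfn}

In 2) we take $E$ lower semicontinuous, as usual for supersolutions, so that $E(x)\to\infty$ as $x\to K$. Since $E\in L^1_{loc}(\Omega)$, the set $K$ has Lebesgue measure zero. The additional assumption $\dim_{box}(K)<n-2$ made in \cite{C} will not be used.

The inequalities come from the familiar completion of a square. Two observations shorten the rest of the proof.

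\emph{Non-attainment.} For an extremal $u$ the square vanishes, so the two integrands in Hardy's inequality agree pointwise. Cut $u$ off at height $s$. On $\{|u|>s\}$ this removes the left integrand but not the right one, which contradicts the inequality. The argument is the same for every weight. It does not identify $u$, and it does not ask whether $\sqrt E$ has finite energy.

\emph{Optimality.} A constant larger than $\frac14$ would allow one to absorb the gradient of $E^t$, and of its truncations, for some $t>\frac12$. This gives a one-line estimate (lemma \ref{absorb}), which replaces the minimizing sequences in the two cases where a cut-off is needed.

Thus we use no auxiliary Dirichlet problem, density statement, regularization of $\mu$, coarea formula, Hopf lemma or criticality theory.

Several ingredients are borrowed. For boundary weights we keep Cowan's test functions $E^t$ and his computation of their quotients. Replacing $E$ by $E+\eps$ and applying Fatou's lemma is as in \cite{DD}. Lemma \ref{absorb} is an elementary form of the absorption used in Agmon's decay estimates \cite{A}. Our use of it for interior weights is close in spirit to Kova\v r\'\i k and Pinchover \cite[Corollary 3.4]{KP}, who use a null sequence to show that a larger constant would make the ground state integrable against the weight. We know of no earlier source for the non-attainment argument, or for the proof of part (iii) below.

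\subsection{Examples}

Here $A$ is the identity matrix.

\begin{enumerate}
\item \textbf{Point singularities:} If $0\in\Omega$ and $n\ge3$, the interior weight $|x|^{2-n}$ gives the first inequality in (\ref{classical}). If $n=2$ and $R\ge\sup_\Omega|x|$, then $\log(R/|x|)$ is an interior weight in our sense, although $\dim_{box}(K)=n-2$.
\item \textbf{Convex domains:} The boundary weight $\delta$ gives the second inequality in (\ref{classical}).
\item \textbf{A flat piece of boundary:} If $\Omega\subset\{x_n>0\}$ and a nonempty relatively open part of $\pOm$ lies in $\{x_n=0\}$, then $E=x_n$ falls under part (iii) of the theorem.
\end{enumerate}

\section{Main Results}

As in \cite{C}, $\Omega$ is a bounded connected open set with smooth boundary, and $A$ is symmetric and uniformly positive definite, with entries in $C^\infty(\Ov)$. A constant is \emph{optimal} if the inequality fails for every larger one. It is \emph{not attained} if equality holds only for $u=0$.

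\begin{thm}[Cowan]\label{main}
(i)\quad If $E$ is an interior weight or a boundary weight, then
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|_A^2dx\ge\frac14\int_\Omega\frac{|\nabla E|_A^2}{E^2}u^2dx,\qquad u\in H_0^1(\Omega).
\end{equation}
The constant $\frac14$ is optimal and not attained.\\
(ii)\quad If $E$ is a boundary weight, then
\begin{equation}\label{extra}
\int_\Omega|\nabla u|_A^2dx-\frac14\int_\Omega\frac{|\nabla E|_A^2}{E^2}u^2dx\ge\frac12\int_\Omega\frac{u^2}{E}d\mu,\qquad u\in H_0^1(\Omega).
\end{equation}
With $\frac14$ fixed, the constant $\frac12$ is optimal and not attained.\\
(iii)\quad Let $E\in C^\infty(\Ov)$ satisfy $E>0$ and $\LA(E)\ge0$ in $\Omega$, and let $E=0$ on $B(x_0,r)\cap\pOm$ for some $x_0\in\pOm$ and $r>0$. Then (\ref{hardy}) holds and $\frac14$ is optimal.
\end{thm}

\begin{remark}
We use the chain rule in $H^1$ freely \cite[Section 7.4]{GT}. We also need the standard fact which gives a meaning to the right side of (\ref{extra}). A nonnegative Radon measure $\mu\in H^{-1}(\Omega)$ charges no set of zero capacity, and the quasi-continuous representative of each $\phi\in H_0^1(\Omega)$ is $\mu$-integrable, with integral $\langle\mu,\phi\rangle$ \cite[Section 2.2]{FOT}. These representatives are understood in integrals against $\mu$, and $0/0$ is read as $0$. For a boundary weight we therefore have
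\begin{equation}\label{weak}
\int_\Omega A\nabla E\cdot\nabla\phi\,dx=\int_\Omega\phi\,d\mu,\qquad\phi\in H_0^1(\Omega).
\end{equation}
Applied to $|\phi|$, this shows that convergence in $H_0^1(\Omega)$ implies convergence in $L^1(\mu)$.
\end{remark}

From now on $E$ is any of the functions in theorem \ref{main}. We set
\[
X:=\frac{\nabla E}{E},\qquad \|Y\|^2:=\int_\Omega|Y|_A^2dx\quad\text{for a vector field }Y,
\]
so that (\ref{hardy}) reads $\|\nabla u\|\ge\frac12\|uX\|$. Let $M(u):=\int_\Omega u^2E^{-1}d\mu$ if $E$ is a boundary weight, and $M(u):=0$ otherwise.

We flatten an interior weight near $K$ as follows. Fix a smooth concave function $f$ with $f(s)=s$ on $[0,1]$ and $f$ constant on $[2,\infty]$, and put $E_k:=kf(E/k)$. This function is smooth and positive in $\Omega$, constant near $K$, and equal to $E$ on $\{E\le k\}$. Since $\LA(E)=0$ off $K$,
\begin{equation}\label{flat}
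0\le\LA(E_k)=-\frac1k f''\Big(\frac Ek\Big)|\nabla E|_A^2\le C\,\frac{|\nabla E|_A^2}{E}\,\mathbf 1_{\{k<E<2k\}},\qquad C:=2\max|f''|.
\end{equation}

Our first lemma completes the square.

\begin{lemma}\label{square}
For all $u\in H_0^1(\Omega)$,
\begin{equation}\label{rem}
\|\nabla u\|^2\ge\tfrac14\|uX\|^2+\big\|\nabla u-\tfrac12uX\big\|^2+\tfrac12M(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $F:=E_k$ for an interior weight and $F:=E+\frac1k$ otherwise. For $u\in C_c^\infty(\Omega)$ we have, almost everywhere,
\[
|\nabla u|_A^2=\frac{u^2|\nabla F|_A^2}{4F^2}+\Big|\nabla u-\frac{u\nabla F}{2F}\Big|_A^2+\frac12A\nabla F\cdot\nabla\Big(\frac{u^2}{F}\Big).
\]
Integrate over $\Omega$. For a boundary weight the last term gives $\frac12\int_\Omega u^2F^{-1}d\mu$, by (\ref{weak}). In the other cases $F$ is smooth, and it gives $\frac12\int_\Omega u^2F^{-1}\LA(F)\,dx\ge0$. Since $\nabla F/F\to X$ a.e.\ as $k\to\infty$, Fatou's lemma yields (\ref{rem}). A general $u\in H_0^1(\Omega)$ is the limit of a sequence in $C_c^\infty(\Omega)$. Along a subsequence the functions and their gradients converge a.e., and for a boundary weight the functions also converge $\mu$-a.e. Apply Fatou's lemma again.
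\end{proof}

Next we check that the powers of $E$ above $\frac12$ are admissible.

\begin{lemma}\label{powers}
Let $\frac12<t<1$. If $E$ is a boundary weight, then $E^t\in H_0^1(\Omega)$ and
\begin{equation}\label{pow}
(2t-1)\|E^tX\|^2\le M(E^t)<\infty.
\end{equation}
If $E$ is as in (iii), then $E^t\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
Let $\phi_\eps:=(E+\eps)^{2t-1}-\eps^{2t-1}$. Then $0\le\phi_\eps\le E^{2t-1}\le1+E$, and by monotone convergence
\[
(2t-1)\|E^tX\|^2=\lim_{\eps\searrow0}\int_\Omega A\nabla E\cdot\nabla\phi_\eps\,dx .
\]
For a boundary weight the integral equals $\int_\Omega\phi_\eps\,d\mu$, and (\ref{pow}) follows because $1+E\in L^1(\mu)$. In case (iii) it equals $\int_\Omega\phi_\eps\LA(E)\,dx+\int_{\pOm}\phi_\eps A\nabla E\cdot\nu\,dS$, which stays bounded. So $E^tX\in L^2$ in both cases, and $(E+\eps)^t-\eps^t\to E^t$ in $H^1(\Omega)$ by dominated convergence. For a boundary weight these approximations lie in $H_0^1(\Omega)$.
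\end{proof}

The last lemma records what a larger constant would imply.

\begin{lemma}\label{absorb}
Suppose $0<t<\kappa$ and $\kappa\|uX\|\le\|\nabla u\|$ for all $u\in H_0^1(\Omega)$. Let $\eta\in C^\infty(\Ov)$ and $0\le v\in H^1_{loc}(\Omega)$ satisfy $\eta v\in H_0^1(\Omega)$ and $|\nabla v|_A\le tv|X|_A$ a.e. Then
\[
(1-t/\kappa)\,\|\nabla(\eta v)\|\le\|v\nabla\eta\|.
\]
\end{lemma}

\begin{proof}
We have $\|\nabla(\eta v)\|\le t\|\eta vX\|+\|v\nabla\eta\|\le(t/\kappa)\|\nabla(\eta v)\|+\|v\nabla\eta\|$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{main}.}
Inequalities (\ref{hardy}) and (\ref{extra}) are contained in lemma \ref{square}.

\medskip\noindent\emph{Non-attainment.}
If $u$ gives equality in either of them, then $\nabla u=\frac12uX$ a.e., by (\ref{rem}). For $s>0$ let $u_s:=\max\{-s,\min\{u,s\}\}\in H_0^1(\Omega)$. Then $\nabla u_s=\frac12u_sX$ a.e.\ on $\{|u|\le s\}$, and $\nabla u_s=0$ a.e.\ elsewhere. By (\ref{hardy}),
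\[
0\le\|\nabla u_s\|^2-\tfrac14\|u_sX\|^2=-\frac{s^2}{4}\int_{\{|u|>s\}}|X|_A^2dx .
\]
As $s$ is arbitrary, $X=0$ a.e.\ on $\{u\ne0\}$. Hence $\nabla u=\frac12uX=0$, and so $u=0$.

\medskip\noindent\emph{Optimality for boundary weights.}
For $\frac12<t<1$ the function $u:=E^t$ is a nonzero element of $H_0^1(\Omega)$ with $\nabla u=tuX$. Together with (\ref{pow}), this gives
\[
\|\nabla u\|^2=t^2\|uX\|^2,\qquad 0<\|\nabla u\|^2-\tfrac14\|uX\|^2\le\Big(\frac t2+\frac14\Big)M(u)<\infty .
\]
Letting $t\searrow\frac12$ shows that $\frac14$ and $\frac12$ are both optimal.

\medskip
In the two remaining cases, suppose that (\ref{hardy}) holds with $\kappa^2$ in place of $\frac14$, where $\kappa>\frac12$. Fix $t$ with $\frac12<t<\min\{\kappa,1\}$.

\medskip\noindent\emph{Optimality for interior weights.}
Choose $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on an open set $U\supset K$. The function $v_k:=\min\{\sqrt E,k\}$ is locally Lipschitz in $\Omega$, and it satisfies $|\nabla v_k|_A\le\frac12v_k|X|_A$ and $\|v_k\nabla\eta\|\le\|\sqrt E\,\nabla\eta\|<\infty$. By lemma \ref{absorb}, $\|\nabla(\eta v_k)\|$ is bounded in $k$, so $|\nabla E|_A^2/E\in L^1(U)$. For large $k$ we have $\{E>k\}\subset U$. Thus $E_k=E$ off $U$, while $\LA(\eta)=0$ in $U$. By (\ref{flat}),
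\[
\mu(\Omega)=\int_\Omega E\,\LA(\eta)\,dx=\int_\Omega E_k\,\LA(\eta)\,dx=\int_\Omega\eta\,\LA(E_k)\,dx\le C\int_{\{k<E<2k\}}\frac{|\nabla E|_A^2}{E}dx\longrightarrow0 .
\]
This contradicts $\mu\ne0$.

\medskip\noindent\emph{Optimality in (iii).}
Choose $\eta\in C_c^\infty(B(x_0,r))$ with $\eta(x_0)=1$, and let $v_k:=\min\{kE^t,1\}$. By lemma \ref{powers}, $\eta v_k\in H^1(\Omega)\cap C(\Ov)$. It vanishes on $\pOm$, so it lies in $H_0^1(\Omega)$. Since $|\nabla v_k|_A\le tv_k|X|_A$ and $v_k\le1$, lemma \ref{absorb} shows that $(\eta v_k)$ is bounded in $H_0^1(\Omega)$. But $\eta v_k\to\eta$ in $L^2(\Omega)$, so $\eta\in H_0^1(\Omega)$. This is impossible, because the trace of $\eta$ is nonzero near $x_0$.
\hfill$\Box$

\begin{remark}
The non-attainment step uses only (\ref{rem}). It therefore also shows that $\frac14$ is not attained in case (iii).
\end{remark}

\end{document}
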